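\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{cite}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\newcommand{\DNR}{\mathrm{DNR}}
\newcommand{\EBI}{\mathrm{EBI}}
\newcommand{\ML}{Martin-L\"{o}f}
\newcommand{\dset}[2]{\{#1 : #2\}}
\newcommand{\upto}{\mathbin{\upharpoonright}}
\newcommand{\cK}{\mathcal{K}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Effective bi-immunity]{Effective bi-immunity and Ramsey's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Beros, Khan, and Kjos-Hanssen: below
any order function there is a function that is $\DNR$ relative to a prescribed
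oracle and computes no effectively bi-immune set. The forcing conditions are
products of finite sets, and one application of Ramsey's theorem replaces the
bushy tree and fusion arguments of the original proof.
\end{abstract}

\maketitle

\section{Introduction}

Write $W_e$ for the $e$th recursively enumerable (r.e.)\ set, and
$\varphi^X_e$ for the $e$th partial recursive function with oracle $X$. An
infinite set $A \subseteq \omega$ is \emph{effectively immune via} a recursive
function $q$ if $W_e \subseteq A$ always implies $|W_e| \le q(e)$. A function
$f$ is \emph{diagonally nonrecursive} ($\DNR$) \emph{relative to $X$} if
$f(e) \ne \varphi_e^X(e)$ whenever the right side is defined. When $X$ is
empty we just call $f$ a $\DNR$ function.

The two notions give the same Turing degrees, by a theorem of Jockusch
\cite{Jockusch}. Jockusch and Lewis \cite{JockuschLewis} asked whether a
$\DNR$ function is still enough when effective immunity is demanded of a set
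and its complement at once.

\begin{definition}
A set $A$ is \emph{$q$-$\EBI$} if each of $A$ and $\omega \setminus A$ is
effectively immune via $q$. It is \emph{effectively bi-immune} ($\EBI$) if it
is $q$-$\EBI$ for some recursive $q$.
\end{definition}

Using one witness for both sides loses nothing, since we can take the maximum
of two. Beros \cite{Beros} answered the question negatively. Beros, Khan, and
Kjos-Hanssen \cite{BKK} then showed that a counterexample can be made to grow
arbitrarily slowly and to be $\DNR$ relative to any given oracle. Since \ML\
random sets are $\EBI$, this contains the theorem of Greenberg and Miller
\cite{GreenbergMiller} that slow-growing $\DNR$ functions need not compute
\ML\ random sets. In Section~\ref{sec:slow} we give a simpler proof of the full
result of \cite{BKK}.

The usual tool for such theorems is forcing with bushy trees; see Khan and
Miller \cite{KhanMiller} for a survey and Liu \cite{LiuCoding} for recent
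applications. The proof in \cite{BKK} starts from the union and closure lemmas
for small sets of strings. Given a functional, it either forces partiality or
builds a family of infinite bushy trees on which the functional is total. It
then divides into two further cases, each with its own construction of an
infinite tree on which infinitely many output bits are fixed, and it finishes
with the recursion theorem. We keep the use of the recursion theorem, but need
neither the lemmas nor any of the three tree constructions. Instead we ask a
single r.e.\ question about each finite set of output positions. If there are
positive answers for sets of every size, we diagonalize. If all sets of some
size give negative answers, Ramsey's theorem selects finitely many of these
answers that are compatible and together force partiality.

Several ingredients come from earlier work. Our conditions are a bounded form
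of A.~W.~Miller's eventually different forcing \cite{AMiller}, whose
compactness properties are well known in set theory (see also \cite{GMS}).
Making a question r.e.\ by asking it of every member of a compact class is a
standard device, used for instance by Dzhafarov and Jockusch
\cite{DzhafarovJockusch}. Liu \cite{LiuRT} forces partiality by intersecting
witnesses to several negative answers. Downey, Greenberg, Jockusch, and Milans
\cite{DGJM} use the pigeonhole principle to find two output positions that
behave alike over a finite part of a tree (see \cite[Section~4]{KhanMiller}),
and \cite{BKK} has a related pigeonhole step inside its fusion argument. What we
add is the choice of question and the use of Ramsey's theorem to keep the
intersection of the witnesses nonempty under an arbitrarily slow bound.

\section{DNR functions with slow bounds}\label{sec:slow}

\begin{definition}
We call $g \colon \omega \to \omega$ an \emph{order function} if it is
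recursive, nondecreasing, and unbounded, and $g(0) \ge 2$. A function $f$ is
\emph{$g$-bounded} if $f(n) < g(n)$ for all $n$.
\end{definition}

\begin{theorem}[Beros, Khan, and Kjos-Hanssen \cite{BKK}]\label{thm:main}
Let $g$ be an order function and let $X$ be an oracle. Then some $g$-bounded
function is $\DNR$ relative to $X$ and computes no $\EBI$ set.
\end{theorem}

Greenberg and Miller \cite{GreenbergMiller} found an order function $g$ such
that each $g$-bounded $\DNR$ function computes a set of effective Hausdorff
dimension~$1$. Taking this $g$ in Theorem~\ref{thm:main} gives its principal
application.

\begin{corollary}[\cite{BKK}]
Some set of effective Hausdorff dimension $1$ computes no $\EBI$ set.
\end{corollary}

\subsection{Definitions and Ramsey's theorem}

Fix an order function $g$. Turing functionals are taken to be
$\{0,1\}$-valued, and a computation with a finite string $\tau$ as oracle runs
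for at most $|\tau|$ steps. When we say that $\Gamma^f$ is \emph{constant on} a
set $F$, we mean that it converges at every element of $F$, always with the
same value. We write $[\tau]$ for the set of functions extending $\tau$, and
$[H]^N$ for the set of $N$-element subsets of $H$.

\begin{definition}
A \emph{$k$-box} is a product $P = \prod_{n \in \omega} P_n$ in which each
$P_n$ is a nonempty subset of $\{0, \dots, g(n)-1\}$ that omits at most $k$ of
these $g(n)$ values. A \emph{box} is a $k$-box for some $k \in \omega$. We write
$P \upto s$ for the sequence $(P_0, \dots, P_{s-1})$.
\end{definition}

Boxes, ordered by inclusion, will be our forcing conditions. They are nonempty
and compact, and they need not be effective in any way. If $P$ is a box and
$\tau$ is an initial segment of a member of $P$, then $P \cap [\tau]$ is a box,
since it arises by shrinking finitely many factors to singletons.

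The only combinatorial fact we need is classical. We recall its proof for
completeness.

\begin{lemma}[Ramsey \cite{Ramsey}]\label{lem:ramsey}
Let $N \ge 1$, let $A \subseteq \omega$ be infinite, and let $c$ be a function
on $[A]^N$ with finite range. Then $c$ is constant on $[H]^N$ for some infinite
$H \subseteq A$.
\end{lemma}
\begin{proof}
For $N = 1$ this is the pigeonhole principle. For $N > 1$, start with
$A_0 = A$. Given $A_i$, let $a_i = \min A_i$, and by induction on $N$ choose an
infinite $A_{i+1} \subseteq A_i \setminus \{a_i\}$ such that
$c(\{a_i\} \cup F)$ has the same value $c_i$ for all $F \in [A_{i+1}]^{N-1}$.
Infinitely many of the $c_i$ are equal, and the corresponding $a_i$ form $H$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{lemma}\label{lem:density}
Let $P$ be a box, $\Gamma$ a functional, and $q$ a recursive function. There is
a box $P' \subseteq P$ such that for no $f \in P'$ is $\Gamma^f$ the
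characteristic function of a $q$-$\EBI$ set.
\end{lemma}

\begin{proof}
Say $P$ is a $k$-box. Choose $m$ with $g(m) > 2k$, and let $\cK$ be the class
of all $k$-boxes $Q$ with $Q \upto m = P \upto m$. In particular $P \in \cK$.
Call a finite set $F \subseteq \omega$ \emph{unavoidable} if every $Q \in \cK$
has a member $f$ such that $\Gamma^f$ is constant on $F$.

\begin{claim}\label{clm:re}
The canonical indices of the unavoidable sets form an r.e.\ set.
\end{claim}
\begin{proof}
The sequences $Q \upto s$, for $Q \in \cK$ and $s \in \omega$, form a tree
whose paths correspond exactly to the members of $\cK$. Its levels are finite
and can be listed effectively, because they depend only on $g$ and the finite
data $k$ and $P \upto m$. Given $F$, mark a node $(Q_0, \dots, Q_{s-1})$ if
$\Gamma^\tau$ is constant on $F$ for some
$\tau \in Q_0 \times \dots \times Q_{s-1}$. Marking is decidable uniformly in
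$F$, and extensions of marked nodes are marked. Since computations have finite
use and the factors of a box are nonempty, $F$ is unavoidable just in case every
path contains a marked node. By K\"onig's lemma, this holds just in case some
level is entirely marked.
\end{proof}

\medskip
\noindent\emph{Case 1: For every $N \ge 1$ there is an unavoidable set of size
$N$.}
By Claim~\ref{clm:re} and the recursion theorem, there is an $e$ such that
$W_e$ is the first set of size $q(e)+1$ in a fixed enumeration of the
unavoidable sets. Since $P \in \cK$, some member of $P$ has an initial segment
$\tau$ such that $\Gamma^\tau$ is constant on $W_e$. Let $P' = P \cap [\tau]$.
If $f \in P'$ and $\Gamma^f$ is the characteristic function of $A$, then $W_e$
lies inside $A$ or inside its complement. As $|W_e| > q(e)$, the set $A$ is not
$q$-$\EBI$.

\medskip
\noindent\emph{Case 2: For some $N \ge 1$ there is no unavoidable set of size
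$N$.}
For each $F \in [\omega]^N$, choose $Q^F \in \cK$ such that for no $f \in Q^F$
is $\Gamma^f$ constant on $F$. Put $r = \binom{2N-1}{N}$, and choose $l \ge m$
with $g(l) > (r+1)k$. The map $F \mapsto Q^F \upto l$ has finite range, so by
Lemma~\ref{lem:ramsey} it is constant on $[H]^N$ for some set $H$ of size
$2N-1$. Let
\[
	P' = P \cap \bigcap_{F \in [H]^N} Q^F .
\]
This is an intersection of $r+1$ many $k$-boxes, so it is a product whose
factors $P'_n = P_n \cap \bigcap_{F \in [H]^N} Q^F_n$ each omit at most $(r+1)k$
values. To see that it is a box, we check that these factors are nonempty.
\begin{enumerate}
	\item If $n < m$, then $P'_n = P_n$, by the definition of $\cK$.
	\item If $m \le n < l$, then the sets $Q^F_n$ for $F \in [H]^N$ all
	coincide, so $P'_n$ omits at most $2k < g(n)$ values.
	\item If $n \ge l$, then $P'_n$ omits at most $(r+1)k < g(n)$ values.
\end{enumerate}
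Now let $f \in P'$. If $\Gamma^f$ converged at all $2N-1$ elements of $H$, it
would be constant on some $F \in [H]^N$, contrary to $f \in Q^F$. Hence
$\Gamma^f$ is not total.
\end{proof}

The theorem now follows. The $g$-bounded functions that are $\DNR$ relative to
$X$ form a $1$-box $P^0$, since at most one of the $g(n) \ge 2$ values is
forbidden at each $n$. List, not necessarily effectively, all pairs
$(\Gamma_i, q_i)$ consisting of a functional and a recursive function. Obtain
$P^{i+1} \subseteq P^i$ by applying Lemma~\ref{lem:density} to $P^i$,
$\Gamma_i$, and $q_i$. By compactness there is an $f \in \bigcap_i P^i$. Since
$f \in P^0$, it is $g$-bounded and $\DNR$ relative to $X$. If it computed an
$\EBI$ set, then for some $i$ the function $\Gamma_i^f$ would be the
characteristic function of a $q_i$-$\EBI$ set, which $f \in P^{i+1}$ rules
out. \qed

\end{document}
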